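# Monotonicity of the isoperimetric deficit and spherical Schwarz lemmas without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kourou and Roth proved that, for a spherically convex map of the unit disc, the spherical area of the image of $|z|<r$, divided by that of $|z|<r$, increases with $r$. They asked whether the same holds for length. We prove that it does, for every meromorphic function whose total spherical area is at most that of a hemisphere. Neither convexity nor univalence is needed, and the area bound is sharp. The proof rests on a monotonicity theorem for the isoperimetric deficit of metrics with curvature bounded above, which also sharpens the area Schwarz lemma. For spherically convex maps we strengthen the area theorem from monotonicity to convexity and remove the normalization from the total curvature theorem. In both classes we determine exactly which integral means of the spherical derivative are monotone.

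## 1. Known and new results

The Riemann sphere carries the metric $|dz|/(1+|z|^2)$, of curvature $4$ and area $\pi$. A *rotation* is an orientation-preserving isometry of this metric. For a nonconstant meromorphic function $f$ on the unit disc $\mathbb D$, put $f^\sharp=|f'|/(1+|f|^2)$ and
$$
A(r)=\iint_{|z|<r}(f^\sharp)^2\,dx\,dy,\qquad L(r)=\int_{|z|=r}f^\sharp\,|dz| .
$$
Thus area and length are counted with multiplicity. Values at $r=1$ denote limits. For rotations these quantities are
$$
A_0(r)=\frac{\pi r^2}{1+r^2},\qquad L_0(r)=\frac{2\pi r}{1+r^2}.
$$
Let $J_f=(1+|z|^2)f^\sharp$ and
$$
M_p(r)=\Big(\frac1{2\pi}\int_0^{2\pi}J_f(re^{it})^p\,dt\Big)^{1/p},
$$
with $M_0$ the geometric mean. Then $M_1=L/L_0$ and $M_2^2=A'/A_0'$. For univalent $f$, the Gauss–Bonnet formula shows that the ratio of the total geodesic curvatures of $f(\{|z|=r\})$ and $\{|z|=r\}$ is
$$
\Phi(r)=\frac{\pi/2-A(r)}{\pi/2-A_0(r)} .
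$$
A univalent $f$ is *spherically convex* if $f(\mathbb D)$ contains the shorter geodesic between any two of its non-antipodal points. Such maps satisfy $A(1)\le\pi/2$ (see §5).

### Previous results

Let $f$ be spherically convex and not a rotation. Kourou and Roth [KR] proved the following.

* $A<A_0$, and $A/A_0$ and $M_0$ are strictly increasing (Theorems 1.1, 1.2 and Lemma 4.1).
* $L/L_0$ and $\Phi$ are strictly increasing if $f$ is also *centrally normalized*, which requires $f(0)=f''(0)=0$ (Theorems 1.5, 1.6).

The second item uses a theorem of Mejía and Pommerenke [MP]: under this normalization $J_f$ increases along every radius. Whether $L/L_0$ increases for all spherically convex maps is left open in [KR].

Area estimates without convexity are classical. They follow from the length–area method, as in Dufresnoy [D]; see also [Y]. That method already gives the monotonicity of the area ratio in Theorem 2(a) below, for which I claim no novelty. In the Euclidean setting, Biernacki and Krzyż proved a monotonicity theorem for $L^2-4\pi A$; see [BK, KRa].

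### New results

By a *metric of curvature at most $K\in\mathbb R$* we mean a function $\rho:\mathbb D\to[0,\infty)$ with two properties:

* near each point $z_0$ it equals $|z-z_0|^ne^{v}$, with $n\ge0$ an integer and $v\in C^2$;
* $\Delta\log\rho\ge-K\rho^2$ away from its zeros.

Define $A$ and $L$ with $\rho$ in place of $f^\sharp$. The main example is $\rho=f^\sharp$ with $K=4$. Put
$$
I_K(a)=\sqrt{a(4\pi-Ka)},\qquad \delta(r)=L(r)-I_K(A(r)).
$$

**Theorem 1.** *For every metric of curvature at most $K$, the deficit $\delta$ is nondecreasing on the interval $\{r:KA(r)<4\pi\}$. For $\rho=f^\sharp$ and $K=4$ it is strictly increasing there, unless $f$ is a Möbius transformation, in which case $\delta\equiv0$.*

Since $\delta(0+)=0$, this contains Bol's isoperimetric inequality $\delta\ge0$ (see [O]). For $K=0$ it also implies that $L^2-4\pi A=\delta\,(\delta+2\sqrt{4\pi A})$ is nondecreasing.

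**Theorem 2.** *Let $f$ be any nonconstant meromorphic function on $\mathbb D$ with $A(1)\le\pi/2$. Choose $\eta\in(0,1]$ with $A(1)\le A_0(\eta)$, for example $\eta=1$.*

*(a) Both*
$$
\frac{L(r)}{L_0(\eta r)}\qquad\text{and}\qquad\frac{A(r)}{A_0(\eta r)}
$$
*are strictly increasing on $(0,1)$, unless $f(z)=R(\eta z)$ for a rotation $R$.*

*(b) With $\delta=L-2\sqrt{A(\pi-A)}\ge0$,*
$$
A(r)\le A_0\big(\eta\, r^{(1+\delta(r)/\pi)^2}\big)\le A_0(\eta r).
$$

*(c) If $L(1)\le\pi$, one may choose $\eta$ by $L_0(\eta)=L(1)$, and then $L(r)\le L_0(\eta r)$ for all $r$.*

*(d) $M_0$ is nondecreasing.*

Part (a) with $\eta=1$ answers the question of Kourou and Roth. Part (b) improves their bound $A\le A_0$, strictly for every non-Möbius $f$.

For spherically convex maps there is a pointwise statement.

**Theorem 3.** *A univalent meromorphic $f$ on $\mathbb D$ is spherically convex if and only if the function $w$ defined by*
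$$
w\Big(\frac{2z}{1+|z|^2}\Big)=\frac1{J_f(z)}
$$
*is concave on $\mathbb D$. If $f$ is spherically convex and not a rotation, then:*

*(a) $M_p$ is strictly increasing for every $p>-1$, and $M_{-1}$ is nondecreasing;*

*(b) $A$ is a strictly convex function of $A_0$;*

*(c) $\Phi$ is strictly increasing.*

Part (b) implies Theorems 1.1 and 1.2 of [KR], because $A/A_0$ is the slope of a chord from the origin.

Section 7 of the arXiv version of [KR] asserts, from a plot, that (c) fails for $e^z$. That assertion is incorrect. The rotation $\omega\mapsto(\omega-1)/(\omega+1)$ turns $e^z$ into the centrally normalized map $\tanh(z/2)$ without changing $\Phi$, so Theorem 1.6 of [KR] itself applies to this example.

These results are sharp in the following senses.

**Theorem 4.**

*(a) For every $a\in(\pi/2,\pi)$ there is a univalent $f$ with $A(1)=a$ for which $L/L_0$ and $A/A_0$ are strictly decreasing.*

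*(b) Let $p\in\mathbb R$. Then $M_p$ is nondecreasing for all univalent $f$ with $A(1)\le\pi/2$ if and only if $p\in\{0,1\}$. Conclusions (b) and (c) of Theorem 3 can fail in this class.*

*(c) $M_p$ is nondecreasing for all spherically convex $f$ if and only if $p\ge-1$.*

## 2. A trace inequality in the half-plane

The next lemma is a sharp Gagliardo–Nirenberg inequality with a boundary term. For $Ka=2\pi$ it reduces by reflection to the inequality $\pi\int F^6\le\int|\nabla F|^2\int F^4$ on $\mathbb R^2$ of Del Pino and Dolbeault [DD].

The proof follows the mass transport method of Cordero-Erausquin, Nazaret and Villani [CNV], adapted to traces in [Na, BCFGG, Ng]. We need a form in which the boundary coefficient is the derivative of the isoperimetric profile. We prove it directly, using Knothe's triangular map.

Let $H=\{x+iy:y>0\}$.

**Lemma 5.** *Let $\mu:\overline H\to[0,\infty)$ be locally Lipschitz, have finitely many zeros, and be $C^1$ away from them. Suppose that*
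$$
\mu(z)\le \frac{C}{1+|z|^2},\qquad E:=\int_H\frac{|\nabla\mu|^2}{\mu}<\infty .
$$
*Put $a=\int_H\mu^2$, and assume $Ka<4\pi$. Then*
$$
E-K\int_H\mu^3\ \ge\ I_K'(a)\int_{\mathbb R}\mu(x,0)^2\,dx. \tag{2.1}
$$
*If equality holds, then $1/\mu$ is a multiple of $|z|^2$ plus an affine function of $(x,y)$.*

*Proof.* **The model.** Put
$$
b=I_K'(a)=\frac{2\pi-Ka}{I_K(a)},\qquad\text{so that}\qquad K+b^2=\frac{4\pi^2}{I_K(a)^2}>0 .
$$
If $K\le0$, then $b>0$. Hence in all cases
$$
\sigma(u,v)=\frac{2}{K+u^2+v^2}
$$
is positive and smooth on $H_b=\{v\ge b\}$. Moreover,
$$
\int_{H_b}\sigma^2=2\pi\int_b^\infty\frac{dv}{(K+v^2)^{3/2}}=a. \tag{2.2}
$$
Indeed, the middle expression equals $\frac{2\pi}K\big(1-b/\sqrt{K+b^2}\big)$ if $K\neq0$, and $\pi/b^2$ if $K=0$.

Replacing $\mu(z)$ by $c\mu(cz)$, $c>0$, preserves $a$ and multiplies each of the three integrals in (2.1) by $c$. We may therefore assume that $\int_H\mu^3=\int_{H_b}\sigma^3$.

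**The transport map.** The marginals
$$
m(y)=\int_{\mathbb R}\mu(x,y)^3dx,\qquad n(v)=\int_{\mathbb R}\sigma(u,v)^3du
$$
are positive and continuous. Define $V(y)$ and $U(x,y)$ by
$$
\int_0^y m=\int_b^{V(y)}n,\qquad
\frac1{m(y)}\int_{-\infty}^x\mu(s,y)^3ds=\frac1{n(V(y))}\int_{-\infty}^{U(x,y)}\sigma(u,V(y))^3du .
$$
Then $V$ is an increasing $C^1$ bijection $[0,\infty)\to[b,\infty)$. Each $U(\cdot,y)$ is an increasing $C^1$ bijection of $\mathbb R$, and $U$ and $U_x$ are jointly continuous. With $T=(U,V)$, differentiation gives
$$
\mu^3=\sigma(T)^3\,U_xV_y. \tag{2.3}
$$
Two one-dimensional substitutions show that $\int_H g(T)\mu^3=\int_{H_b}g\,\sigma^3$ for every continuous $g\ge0$. Using (2.2) and $(u^2+v^2)\sigma^3=2\sigma^2-K\sigma^3$, we get
$$
\int_H\frac{\mu^3}{\sigma(T)}=a,\qquad \int_H\mu^3|T|^2=2a-K\int_H\mu^3. \tag{2.4}
$$
By (2.3) and the arithmetic–geometric mean inequality,
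$$
\frac{3\mu}{\sigma(T)}=3(U_xV_y)^{1/3}\le1+U_x+V_y. \tag{2.5}
$$
Multiplying by $\mu^2$ and integrating gives
$$
2a\le\int_H\mu^2(U_x+V_y). \tag{2.6}
$$

**Integration by parts.** Let $\chi_N(z)=\chi(|z|/N)$, where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Integrate by parts in $x$ for the $U$ term and in $y$ for the $V$ term. Since $V(0)=b$,
$$
\int_H\chi_N\mu^2(U_x+V_y)=-2\int_H\chi_N\mu\nabla\mu\cdot T-\int_H\mu^2\nabla\chi_N\cdot T-b\int_{\mathbb R}\chi_N\mu^2 .
$$
The function $\mu\nabla\mu\cdot T$ is integrable, by Cauchy–Schwarz, (2.4) and $E<\infty$. The term containing $\nabla\chi_N$ is bounded in modulus by
$$
\frac {C'}N\Big(\int_H\mu^3|T|^2\Big)^{1/2}\Big(\int_{H\cap\{N\le|z|\le2N\}}\mu\Big)^{1/2}=O(1/N).
$$
Let $N\to\infty$, using monotone convergence on the left. Then (2.6), completion of the square, and (2.4) give
$$
\begin{aligned}
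2a&\le-2\int_H\mu\nabla\mu\cdot T-b\int_{\mathbb R}\mu^2\\
&=E+2a-K\int_H\mu^3-\int_H\frac{|\nabla\mu+\mu^2T|^2}{\mu}-b\int_{\mathbb R}\mu^2 .
\end{aligned}
$$
This proves (2.1).

**Equality.** Equality in (2.1) forces equality in (2.5). So $U_x=V_y=1$, $\mu=\sigma(T)>0$ and $V=y+b$. It also forces $T=\nabla(1/\mu)$. Hence $1/\mu=(y+b)^2/2+g(x)$ for some function $g$, and $U=g'(x)$ does not depend on $y$. Thus $T$ is a translation, and $1/\mu=(K+|T|^2)/2$ has the stated form. ∎

## 3. Proof of Theorem 1

Call $r$ *regular* if $\rho$ has no zero on $|z|=r$. The other radii form a discrete subset of $[0,1)$. The function $\delta$ is continuous, and it is $C^1$ near regular radii. It therefore suffices to prove
$$
L'(r)\ge I_K'(A(r))\,A'(r) \tag{3.1}
$$
at each regular $r$ with $KA(r)<4\pi$.

Replacing $\rho(z)$ by $r\rho(rz)$, we may assume that $r=1$, that $\rho$ is defined near $\overline{\mathbb D}$, and that $\rho>0$ on the unit circle. Put $b=I_K'(A(1))$ and, on the unit circle, $h=1+\partial_r\log\rho$. Then
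$$
L'(1)-bA'(1)=\int_0^{2\pi}(\rho h-b\rho^2)(e^{it})\,dt. \tag{3.2}
$$

For $\zeta\in\{1,-1\}$, pull the metric back to $H$:
$$
\varphi(z)=\zeta\,\frac{z-i}{z+i},\qquad \mu=(\rho\circ\varphi)\,|\varphi'|,\qquad |\varphi'|=\frac{2}{|z+i|^2}=\frac{|\zeta-\varphi|^2}{2}.
$$
Then $\int_H\mu^2=A(1)$. At infinity, $\mu\asymp|z|^{-2}$ and $\nabla\mu=O(|z|^{-3})$. Near each of the finitely many zeros $z_0$ of $\mu$, the gradient is bounded and $|\nabla\mu|^2/\mu=O(|z-z_0|^{-1})$. So Lemma 5 applies.

The curvature bound is conformally invariant. Hence, away from the zeros,
$$
\Delta\mu=\frac{|\nabla\mu|^2}{\mu}+\mu\,\Delta\log\mu\ \ge\ \frac{|\nabla\mu|^2}{\mu}-K\mu^3 .
$$
Integrate this over a large half-disc with small discs around the zeros removed. The fluxes through the large semicircle and the small circles tend to $0$. With Lemma 5 we obtain
$$
-\int_{\mathbb R}\mu_y\,dx\ \ge\ E-K\int_H\mu^3\ \ge\ b\int_{\mathbb R}\mu^2\,dx. \tag{3.3}
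$$
On $\mathbb R$ we have
$$
-\partial_y\log|\varphi'|=|\varphi'|,\qquad -\partial_y\log(\rho\circ\varphi)=|\varphi'|\,(\partial_r\log\rho)\circ\varphi .
$$
Therefore $-\mu_y=|\varphi'|^2\,(\rho h)\circ\varphi$. The substitution $e^{it}=\varphi(x)$ turns (3.3) into
$$
\int_0^{2\pi}(\rho h-b\rho^2)(e^{it})\,|\zeta-e^{it}|^2\,dt\ge0 .
$$
Add these inequalities for $\zeta=1$ and $\zeta=-1$. Since $|1-e^{it}|^2+|1+e^{it}|^2=4$, the integral in (3.2) is nonnegative. This proves (3.1).

Now let $\rho=f^\sharp$ and $K=4$, and suppose that equality holds in (3.1) at some regular $r$. Then equality holds in Lemma 5 for $\mu=F^\sharp$, where $F=f(r\varphi)$. Hence $\partial_z^2(1/F^\sharp)=0$.

Locally, away from poles and critical points, $1/F^\sharp=|u_1|^2+|u_2|^2$ with $u_1=(F')^{-1/2}$ and $u_2=Fu_1$. Both functions solve $u''+\frac12S_Fu=0$, where $S_F$ is the Schwarzian derivative. Thus
$$
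\partial_z^2(1/F^\sharp)=-\frac{S_F}{2F^\sharp}.
$$
So $S_F=0$, and $f$ is Möbius. Conversely, a Möbius map sends discs to spherical caps, for which $\delta=0$. ∎

## 4. Proof of Theorem 2

Write $I=I_4(A)=2\sqrt{A(\pi-A)}$, so that $0<I\le\pi$. By Theorem 1, $\delta=L-I$ is nonnegative and nondecreasing. By Cauchy–Schwarz,
$$
rA'(r)\ge \frac{L(r)^2}{2\pi}, \tag{4.1}
$$
with equality only if $f^\sharp$ is constant on $|z|=r$.

**(b)** For $r\le s<1$,
$$
s\frac{d}{ds}\log\frac{A(s)}{\pi-A(s)}=\frac{4\pi sA'(s)}{I(s)^2}\ge2\Big(1+\frac{\delta(s)}{I(s)}\Big)^2\ge2\gamma,
\qquad \gamma:=\Big(1+\frac{\delta(r)}\pi\Big)^2 .
$$
Since $A(1)/(\pi-A(1))\le\eta^2$, integration from $r$ to $1$ gives $A(r)/(\pi-A(r))\le\eta^2r^{2\gamma}$. This is (b).

**(a)** For $r<1$ we have $A(r)<\pi/2$, so $I_4'(A)=(2\pi-4A)/I>0$. At regular radii, (3.1), (4.1), $L\ge I$ and (b) give
$$
\frac{rL'}{L}\ge\frac{2\pi-4A}{I}\cdot\frac{rA'}{L}\ge\Big(1-\frac{2A}\pi\Big)\frac LI\ge1-\frac{2A}{\pi}\ge1-\frac{2A_0(\eta r)}\pi=r\frac{d}{dr}\log L_0(\eta r).
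$$
Similarly,
$$
\frac{rA'}{A}\ge\frac{L^2}{2\pi A}\ge2-\frac{2A}\pi\ge2-\frac{2A_0(\eta r)}\pi=r\frac d{dr}\log A_0(\eta r).
$$
So both ratios are nondecreasing.

If one of them is constant on an interval, its chain consists of equalities at some regular $r$. Then $\delta(r)=0$, $f^\sharp$ is constant on $|z|=r$, and $A(r)=A_0(\eta r)$.

By Theorem 1, $f$ is Möbius. After a rotation, $f(z)=z/(\alpha+\beta z)$, and
$$
1/f^\sharp=\big(|z|^2+|\alpha+\beta z|^2\big)/|\alpha| .
$$
Constancy on $|z|=r$ forces $\beta=0$, and the area identity forces $|\alpha|=1/\eta$.

**(c)** By (a) with $\eta=1$, $L$ is increasing, so $L(1)$ exists. If $L(1)=L_0(\eta)$ with $\eta\in(0,1]$, then
$$
I_4(A(1))\le L(1)=I_4(A_0(\eta)).
$$
Since $I_4$ is strictly increasing on $[0,\pi/2]$, we get $A(1)\le A_0(\eta)$. By (a), $L(r)/L_0(\eta r)$ is at most its limit at $r=1$, which is $1$.

**(d)** Let $\nu(r)$ be the number of zeros of $f^\sharp$ in $|z|<r$, with multiplicity. Off the zeros, $\Delta\log f^\sharp=-4(f^\sharp)^2$. Green's formula and (b) therefore give, at regular radii,
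$$
r\frac d{dr}\log M_0=\nu(r)+\frac2\pi\big(A_0(r)-A(r)\big)\ge0 .
$$
Since $M_0$ is continuous, (d) follows. ∎

## 5. Proof of Theorem 3

We use the criterion of Ma and Minda [MM, Theorem 4]: a univalent meromorphic $f$ is spherically convex if and only if
$$
h_f:=1+r\partial_r\log f^\sharp=\operatorname{Re}\Big(1+\frac{zf''}{f'}-\frac{2zf'\bar f}{1+|f|^2}\Big)\ge0\quad\text{in }\mathbb D .
$$
Note that
$$
r\partial_r\log J_f=h_f-\frac{1-r^2}{1+r^2}. \tag{5.1}
$$

**Step 1: a known coefficient inequality.** Inequality (5.2) below is a form of an inequality of Wirths; see [MP]. We include a proof, using the auxiliary function of Mejía and Pommerenke.

Let $f$ be spherically convex and $\Omega=f(\mathbb D)$. Then $\Omega$ contains no antipodal pair. Otherwise we could rotate so that $0,\infty\in\Omega$. Then $\Omega$ would contain the segments from $0$ to all points of large modulus, and would be the whole sphere. Thus $\Omega$ is disjoint from its antipodal image, which also shows that $A(1)\le\pi/2$.

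If $0\in\Omega$, then $\Omega$ is a Euclidean convex domain. To see this, precompose with a disc automorphism so that $f(0)=0$. Then $f$ is holomorphic and starlike, so
$$
\operatorname{Re}\Big(1+\frac{zf''}{f'}\Big)=h_f+\frac{2|f|^2}{1+|f|^2}\operatorname{Re}\frac{zf'}{f}\ge0 .
$$

Now let $f=\alpha(z+a_2z^2+a_3z^3+\cdots)$ and $S=6(a_3-a_2^2)$. For each $\omega\in\Omega$, the rotated map $g=(f-\omega)/(1+\bar\omega f)$ is Euclidean convex by the last paragraph. Hence $\operatorname{Re}(1+zg''/g')>0$. Choosing $\omega=f(\bar z)$ shows that the holomorphic function
$$
1+\frac{zf''(z)}{f'(z)}-\frac{2zf'(z)\overline{f(\bar z)}}{1+f(z)\overline{f(\bar z)}}
=1+2a_2z+(6a_3-4a_2^2-2|\alpha|^2)z^2+\cdots
$$
has positive real part. Any function $1+c_1z+c_2z^2+\cdots$ with positive real part satisfies $|c_2-c_1^2/2|\le2-|c_1|^2/2$, by the Schwarz–Pick lemma. Therefore
$$
\big|S-2|\alpha|^2\big|\le2-2|a_2|^2. \tag{5.2}
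$$

**Step 2: a differential inequality along geodesics.** Put
$$
W_f=\frac1{(1-|z|^2)f^\sharp}.
$$
We claim that $W_f''\le W_f$ along every unit-speed geodesic of the hyperbolic metric $2|dz|/(1-|z|^2)$.

For rotations $R$ and disc automorphisms $\psi$ we have $W_{R\circ f\circ\psi}=W_f\circ\psi$. So it suffices to treat the geodesic $x=\tanh(s/2)$ at $s=0$, with $f(0)=0$. Since
$$
(f'/\alpha)^{-1/2}=1-a_2z-\tfrac14Sz^2+O(z^3),
$$
we have, for real $x$,
$$
|\alpha|W_f(x)=1-2(\operatorname{Re}a_2)\,x+\big(1+|\alpha|^2+|a_2|^2-\tfrac12\operatorname{Re}S\big)x^2+O(x^3).
$$
By (5.2), the coefficient of $x^2$ is at most $2$. As $x=s/2+O(s^3)$, the claim follows.

**Step 3: concavity.** The hyperboloid coordinates
$$
X_0=\frac{1+|z|^2}{1-|z|^2},\qquad X=\frac{2z}{1-|z|^2}
$$
satisfy $X_0''=X_0$ and $X''=X$ along unit-speed geodesics. The Klein coordinate $\xi=X/X_0=2z/(1+|z|^2)$ maps geodesics onto the chords of $\mathbb D$, and $w(\xi)=W_f/X_0$.

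Consider a chord with unit direction $e$. An affine coordinate on it is $\tau=Y/X_0$, where $Y=\operatorname{Re}(\bar eX)$. The Wronskian $c=Y'X_0-YX_0'$ is a nonzero constant, and $\tau'=c/X_0^2$. Hence
$$
\frac{dw}{d\tau}=\frac{W_f'X_0-W_fX_0'}{c},\qquad
\frac{d^2w}{d\tau^2}=\frac{X_0^3}{c^2}\,(W_f''-W_f)\le0 .
$$
So $w$ is concave.

Conversely, suppose that $w$ is concave. Then $w(\xi)-\xi\cdot\nabla w(\xi)\ge w(0)>0$. Since $r\partial_r\xi=\frac{1-r^2}{1+r^2}\,\xi$, formula (5.1) gives
$$
h_f=\frac{1-r^2}{1+r^2}\cdot\frac{w-\xi\cdot\nabla w}{w}>0 .
$$
So $f$ is spherically convex.

**Step 4: proof of (a).** For $p\ge-1$, let $\Psi(x)=x^{-p}/p$, or $\Psi(x)=-\log x$ if $p=0$. Then $\Psi'<0$ and $\Psi''=(p+1)x^{-p-2}\ge0$. Along any line,
$$
(\Psi\circ w)_{\tau\tau}=\Psi''(w)\,w_\tau^2+\Psi'(w)\,w_{\tau\tau}, \tag{5.3}
$$
and both terms are nonnegative. Thus
$$
g_t(\tau)=\Psi(w(\tau e^{it}))+\Psi(w(-\tau e^{it}))
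$$
is even and convex, and hence nondecreasing on $[0,1)$. At $\tau=2r/(1+r^2)$, its mean over $t$ is $2M_p(r)^p/p$, or $2\log M_0(r)$ if $p=0$. So $M_p$ is nondecreasing.

Suppose that $p>-1$ and that $M_p$ is constant on an interval. Then every $g_t$ is constant on a fixed interval $[\tau_1,\tau_2]$, and hence on $[-\tau_2,\tau_2]$. Since $\Psi''>0$, (5.3) shows that $w$ is constant near $0$.

So $f^\sharp=c/(1+|z|^2)$ near $0$. The equation $\Delta\log f^\sharp=-4(f^\sharp)^2$ forces $c=1$. Then $f$ is a local isometry near $0$, and hence a rotation.

**Step 5: proof of (b) and (c).** Define $G$ on $[0,\pi/2]$ by $G(A_0(r))=A(r)$. Then $G'(A_0(r))=M_2(r)^2$ is strictly increasing by (a). This proves (b).

With $x=A_0(r)$,
$$
\Phi=\frac{\pi/2-G(\pi/2)}{\pi/2-x}+\frac{G(\pi/2)-G(x)}{\pi/2-x}. \tag{5.4}
$$
The first term is nondecreasing because $G(\pi/2)\le\pi/2$. The second is strictly increasing because $G$ is strictly convex. This proves (c). ∎

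## 6. Proof of Theorem 4

**(a)** Take $f(z)=\eta z$, where $\eta>1$ and $A_0(\eta)=a$. Both ratios are positive multiples of $(1+r^2)/(1+\eta^2r^2)$, which is strictly decreasing.

**(b)** The cases $p=0,1$ follow from Theorem 2. Let $p\notin\{0,1\}$. For small real $\varepsilon$ and $c$ near $1$, the map
$$
q(\omega)=c(\omega+\varepsilon\omega^3)
$$
is univalent near $\overline{\mathbb D}$. The spherical area of $q(\mathbb D)$ is smooth in $(c,\varepsilon)$ and has positive $c$-derivative at $(1,0)$. It is even in $\varepsilon$, as the substitution $\omega\mapsto i\omega$ shows. So we can choose $c=1+O(\varepsilon^2)$ to make this area exactly $\pi/2$.

For $\omega=e^{i\theta}$, up to errors $O(\varepsilon^2)$,
$$
\frac{\omega q''}{q'}=6\varepsilon\omega^2,\qquad
\frac{\omega q'}q=1+2\varepsilon\omega^2,\qquad
\frac{2|q|^2}{1+|q|^2}=1+\varepsilon\cos2\theta .
$$
Hence $h_q=3\varepsilon\cos2\theta+O(\varepsilon^2)$ and $J_q=1+O(\varepsilon)$ on the unit circle.

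Let $\psi(z)=(z+\lambda)/(1+\lambda z)$ with $0<\lambda<1$, and put $f=q\circ\psi$. Then $f$ is univalent near $\overline{\mathbb D}$ and $A(1)=\pi/2$. Write $e^{i\theta}=\psi(e^{it})$. Then $h_f\,dt=h_q\,d\theta$, since both are the geodesic curvature of $\partial q(\mathbb D)$ times its length element. Also
$$
J_f(e^{it})=J_q(e^{i\theta})\,\frac{|1-\lambda e^{i\theta}|^2}{1-\lambda^2}.
$$
By (5.1),
$$
M_p(1)^{p-1}M_p'(1)=\frac1{2\pi}\int_0^{2\pi}J_f^p\,h_f\,dt=\frac{3\varepsilon\,C_p(\lambda)}{(1-\lambda^2)^p}+O(\varepsilon^2),
$$
where
$$
C_p(\lambda)=\frac1{2\pi}\int_0^{2\pi}|1-\lambda e^{i\theta}|^{2p}\cos2\theta\,d\theta=\frac{p(p-1)}2\lambda^2+O(\lambda^4).
$$
Fix a small $\lambda$ with $C_p(\lambda)\ne0$. Then take $\varepsilon$ small and of the opposite sign to $C_p(\lambda)$. This gives $M_p'(1)<0$, so $M_p$ is strictly decreasing near $r=1$.

For $p=2$, the function $G$ of §5 is then strictly concave near $\pi/2$, and $G(\pi/2)=\pi/2$. By (5.4), $\Phi$ is strictly decreasing near $r=1$. So conclusions (b) and (c) of Theorem 3 both fail for this $f$.

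**(c)** The case $p\ge-1$ follows from Theorem 3. The map $\psi$ above sends $\mathbb D$ onto a hemisphere, so it is spherically convex. For this map,
$$
w(\xi)=\frac{1+\lambda^2+2\lambda\operatorname{Re}\xi}{1-\lambda^2}
$$
is affine and nonconstant. If $p<-1$, then $x\mapsto x^{-p}$ is strictly convex, so the circular means $M_p^p$ of $w^{-p}$ strictly increase. Since $p<0$, $M_p$ strictly decreases. ∎

## References

[BCFGG] F. Bolley, D. Cordero-Erausquin, Y. Fujita, I. Gentil, A. Guillin, *New sharp Gagliardo–Nirenberg–Sobolev inequalities and an improved Borell–Brascamp–Lieb inequality*, arXiv:1702.03090.

[BK] M. Biernacki, J. Krzyż, *On the monotonity of certain functionals in the theory of analytic functions*, Ann. Univ. Mariae Curie-Skłodowska Sect. A 9 (1955).

[CNV] D. Cordero-Erausquin, B. Nazaret, C. Villani, *A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities*, Adv. Math. 182 (2004).

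[D] J. Dufresnoy, *Sur les domaines couverts par les valeurs d'une fonction méromorphe ou algébroïde*, Ann. Sci. École Norm. Sup. 58 (1941).

[DD] M. Del Pino, J. Dolbeault, *Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions*, J. Math. Pures Appl. 81 (2002).

[KR] M. Kourou, O. Roth, *Geometric versions of Schwarz's lemma for spherically convex functions*, Canad. J. Math., published online 2022; arXiv:2204.01577. Numbering refers to the arXiv version.

[KRa] J. Krzyż, K. Radziszewski, *Isoperimetrical defect and conformal mapping*, Ann. Univ. Mariae Curie-Skłodowska Sect. A 10 (1956).

[MM] W. Ma, D. Minda, *Spherical linear invariance and uniform local spherical convexity*, in: Current Topics in Analytic Function Theory, World Scientific, 1992.

[MP] D. Mejía, Ch. Pommerenke, *On spherically convex univalent functions*, Michigan Math. J. 47 (2000).

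[Na] B. Nazaret, *Best constant in Sobolev trace inequalities on the half-space*, Nonlinear Anal. 65 (2006).

[Ng] V. H. Nguyen, *Sharp Gagliardo–Nirenberg trace inequalities via mass transportation method and their affine versions*, arXiv:1805.12535.

[O] R. Osserman, *The isoperimetric inequality*, Bull. Amer. Math. Soc. 84 (1978).

[Y] S. Yamashita, *Spherical derivative of meromorphic function with image of finite spherical area*, J. Inequal. Appl. 5 (2000).
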